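# Consistent k-Median with Optimal Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clients arrive one at a time in a metric space. We must maintain a good k-median solution with z outliers while changing the centers as rarely as possible. Guo, Kulkarni, Li and Xian obtained a constant bicriteria approximation with $O(k^2\log n\log(nD))$ changes, where $D$ is the aspect ratio. Without outliers, the best known bound was $k\cdot\mathrm{polylog}(nD)$.

We give a deterministic algorithm with $O(k\log(nD))$ changes, which is optimal up to a constant factor. For any fixed $\varepsilon>0$, it discards at most $(1+\varepsilon)z$ clients and has constant approximation ratio. With the same order of recourse, any offline ratio $\alpha$ can be matched online up to a factor $1+\varepsilon$, discarding $O(z/\varepsilon)$ clients. Finally, a deterministic algorithm that discards only $z$ clients can be forced to make $\Omega(k\log n\log D)$ changes.

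## 1. Introduction

### The model

We use the model of [GKLX21]. Clients $j_1,\dots,j_n$ arrive online, and several may share a location. Nonzero distances lie in $[1,D]$. The set of clients so far is $C$. The set $F$ of facilities is either fixed in advance or always equal to $C$. All our results hold in both settings. The integers $1\le k\le n$ and $0\le z\le n$ are given, while $n\ge2$ and $D$ need not be known.

Let $\mathrm{opt}_t$ be the minimum of $\sum_{j\in C\setminus Z}d(j,O)$ at time $t$, over $O\subseteq F$ with $|O|\le k$ and $Z\subseteq C$ with $|Z|\le z$. After each arrival, the algorithm outputs $S_t\subseteq F$ with $|S_t|\le k$. It is a **$(\beta,\alpha)$-approximation** if, for every $t$, the cost of $S_t$ after discarding at most $\beta z$ clients is at most $\alpha\,\mathrm{opt}_t$. Its **recourse** is $\sum_t|S_t\setminus S_{t-1}|$.

### Previous and new results

In the table, $\varepsilon$ is a fixed constant and $\alpha$ is the ratio of an offline algorithm used as a subroutine.

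| Source | Ratio | Discarded clients | Recourse |
|---|---|---|---|
| Lattanzi–Vassilvitskii [LV17] (randomized) | $O(1)$ | $z=0$ only | $O(k^2\log^4 n)$ for $D=\mathrm{poly}(n)$ |
| Guo et al. [GKLX21] | $O(1)$ | $O(z)$ | $O(k^2\log n\log(nD))$ |
| Guo et al. [GKLX21] | $3+\varepsilon$ | $O(z/\varepsilon)$ | $O(k^2\log n\log(nD))$ |
| Fichtenberger et al. [FLNS21] (randomized) | $O(1)$ | $z=0$ only | $k\cdot\mathrm{polylog}(nD)$ |
| Chan et al. [CJWZ25] | $(1+\varepsilon)\alpha^2$ | $z=0$ only | $k\cdot\mathrm{polylog}\,n$ |
| **Theorem 1** | $O(1/\varepsilon)$ | $(1+\varepsilon)z$ | $O(k\log(nD))$ |
| **Theorem 2** | $(1+\varepsilon)\alpha$ | $O(z/\varepsilon)$ | $O(k\log(nD))$ |

Fully dynamic algorithms [BCF25, Fan26] guarantee polylogarithmic recourse *per update*, which gives no total bound sublinear in $n$.

**Theorem 1.** For every $\varepsilon\in(0,1]$ there is a deterministic $(1+\varepsilon,\,O(1/\varepsilon))$-approximation with recourse $O(\varepsilon^{-1}k\log(nD))$. Its running time is polynomial in the input size and $1/\varepsilon$.

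**Theorem 2.** Let $\mathcal A$ be an offline $\alpha$-approximation for metric k-median without outliers, where $\alpha$ is a constant. For every $\varepsilon\in(0,1]$ there is an $(O(1/\varepsilon),\,(1+\varepsilon)\alpha)$-approximation with recourse $O(\varepsilon^{-3}k\log(nD))$. Apart from its calls to $\mathcal A$, it is deterministic and runs in polynomial time.

For $z=0$, nothing is discarded. Theorem 2 then gives:

- ratio $3+\varepsilon$ deterministically, using local search [AGK+04];
- ratio $2+\varepsilon$ with high probability, using [CGL+25];
- ratio $1+\varepsilon$ if running time is ignored.

An $\Omega(k\log n)$ lower bound is due to [LV17]; see [FLNS21] for its form with the aspect ratio. Section 6 gives the short argument with outliers. It shows that, for fixed $\varepsilon$, our recourse is optimal whenever $D\le\mathrm{poly}(n)$ and $k(z+1)\le n^{1-\Omega(1)}$.

Our last theorem shows that the extra outliers in Theorem 1 are necessary.

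**Theorem 3.** Fix $\alpha\ge1$, and let $k\ge16$ and $\lfloor\log_2k\rfloor\le T\le k/4$ be integers. Every deterministic $(1,\alpha)$-approximation has recourse $\Omega(k\log n\log D)$ on some instance with $n=O(k^2\log k)$ and $D=2^{\Theta(T)}$.

### Ideas and credit

Our basic algorithm keeps at most $k$ well-separated dense sets of clients. It is a weighted relative of the doubling algorithm for k-center [CCFM97], and it values a ball by radius times mass, in the spirit of [MP03]. Outliers are handled by penalties, as in [CKMN01, GKLX21]. Theorem 2 borrows from [FLNS21, CJWZ25] the plan of freeing a few centers for future arrivals and retaining the well-separated ones.

The main new tool is Lemma 4. It amortizes changes over the whole run, so the logarithmic factors for mass and for distance add instead of multiplying. Constants are not optimized.

### Preliminaries

Let $B(x,\rho)=\{j\in C:d(x,j)\le\rho\}$. For $p>0$, let $d_p=\min(d,p)$, which is again a metric. Put $\mathrm{cost}_p(S)=\sum_{j\in C}d_p(j,S)$, with $d_p(j,\emptyset)=p$.

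Put $\Lambda=\log_2(nD/\varepsilon)$. It suffices to prove our recourse bounds with $\Lambda$ in place of $\log(nD)$. If $\varepsilon\ge1/n$, the two agree up to a constant factor. Otherwise the trivial bound $kn\le k/\varepsilon$ applies.

Moving the center of a cluster to the cluster's closest client at most doubles its cost. Hence the following hold in both settings for $F$.

**(P1)** $\mathrm{opt}_s\le2\,\mathrm{opt}_t$ for $s\le t$.

**(P2)** Let $c$ minimize $\sum_{j\in A}d(j,c)$ over the current facilities, where $A\subseteq C$. Every present or future facility $o$ satisfies $\sum_{j\in A}d(j,c)\le2\sum_{j\in A}d(j,o)$. Therefore $|A|\,d(c,o)\le3\sum_{j\in A}d(j,o)$.

## 2. A birth–death inequality

**Lemma 4.** Items $1,\dots,N$ are born and later die, one event at a time. A root item $0$ is always alive. At each moment there is a pseudometric on $\{0,\dots,N\}$, and distances never decrease over time. Suppose that $b_i,f_i>0$ satisfy:

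- when $i$ is born, every other living item is at distance at least $b_i$ from it;
- when $i$ dies, some other living item is at distance at most $f_i$ from it.

Then $\prod_{i=1}^N b_i\le(2e)^N\prod_{i=1}^N f_i$.

*Proof.* When $i$ dies, choose as its parent a living item within distance $f_i$, and give this edge length $f_i$. Parents outlive their children, so we obtain a tree rooted at $0$.

We claim that if $i$ is the root or is born before $j$, then their tree distance is at least $b_j$. Walk up from $i$, and let $a$ be the first vertex that has not died by the time $j$ is born. Either $a=i$, or $a$ was alive when its child on this walk died. In both cases $a$ is older than $j$ and is alive at $j$'s birth.

No earlier vertex of the walk is an ancestor of $j$, so the path from $i$ to $j$ passes through $a$. Every edge between $a$ and $j$ is created after $j$'s birth. Its length is therefore at least the distance between its endpoints at that birth. The triangle inequality proves the claim.

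Fix $x>0$. Mark the root and all items with $b_i>x$. Marked vertices are at pairwise tree distance more than $x$. Delete all edges longer than $x/2$. An Euler tour shows that a remaining component of total length $W$ contains at most $1+2W/x$ marked vertices. Each deleted edge creates one more component, so
$$\#\{i\ge1:b_i>x\}\le\sum_{i=1}^N\min(1,2f_i/x).$$
Integrate against $dx/x$ over $[x_0,\infty)$, where $x_0>0$ is smaller than all $b_i$ and $f_i$. This gives $\sum_i\ln(b_i/x_0)\le\sum_i\bigl(\ln(2f_i/x_0)+1\bigr)$. ∎

## 3. The core structure

### 3.1 Definition

The structure has fixed parameters $\gamma\in(0,1]$ and $\zeta>0$. It maintains three nondecreasing numbers:

- a *budget* $L$, which the calling algorithm may double;
- a *penalty* $p=L/\zeta$;
- a *price* $\lambda$, whose initial value $\lambda_0$ is $L/(k+1)$.

It also maintains a family $\mathcal K$ of *cores*, initially empty. A core is a set $A$ of clients with a center $c_A\in F$ and a weight $w_A>0$. All three are fixed when the core is created. Its *radius* $r_A=\lambda/w_A$ grows with $\lambda$.

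Write $\ell=k-|\mathcal K|$ and $S_{\mathcal K}=\{c_A:A\in\mathcal K\}$. The invariants are:

**(I1)** $|A|\ge w_A$, $\ \mathrm{diam}(A)\le r_A/3$, $\ A\subseteq B(c_A,r_A/2)$, and $r_A\le p$.

**(I2)** $d(c_A,c_{A'})\ge r_A+r_{A'}+\min(r_A,r_{A'})$ for distinct cores $A,A'$.

**(I3)** $\ell\ge-1$ and $\ell\lambda\le L$.

For any point $x$, define
$$\delta(x)=\min_{A\in\mathcal K}\bigl(d(x,c_A)+r_A\bigr),\qquad R(x)=\min\bigl(\delta(x)/100,\ p\bigr),$$
with $\delta=\infty$ if $\mathcal K$ is empty. Both functions are 1-Lipschitz. By (I2), $\delta(c_A)=r_A$. Let $w(x)$ be the least number of the form $(1+\gamma)^i$, $i\in\mathbb Z$, that is strictly larger than $\lambda/R(x)$.

To *stabilize* the structure, apply the following rules until neither applies.

**Rule 1.** Suppose $(\ell+1)\lambda<L$.

- If some core has $r_A=p$, delete it. We say that it *expires*.
- Otherwise, if (I2) is tight for some pair, delete the member with the larger radius, breaking ties arbitrarily.
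- Otherwise, raise $\lambda$ until one of these two equalities holds or $(\ell+1)\lambda=L$.

**Rule 2.** Suppose $(\ell+1)\lambda\ge L$ and some $x\in F$ has $|B(x,r/6)|\ge w(x)$, where $r=\lambda/w(x)$. Create the core $A=B(x,r/6)$ with weight $w(x)$. Its center is a facility minimizing $\sum_{j\in A}d(j,c_A)$. Then delete any old core that violates (I2) with $A$.

**Lemma 5.** The invariants are preserved. A core $A$ created by Rule 2 satisfies
$$d(c_A,c_{A'})+r_{A'}\ge99\,r_A\quad\text{for every old core }A'.\tag{1}$$
Rule 2 deletes at most one old core, and that core has radius more than $48r_A$.

*Proof.* Arrivals and doublings of $L$ preserve the invariants. Rule 1 preserves (I1) and (I2) by construction. It preserves (I3) because it deletes a core only when $(\ell+1)\lambda<L$, and it stops raising $\lambda$ once $(\ell+1)\lambda=L$.

Consider Rule 2. The center $c_A$ costs no more on $A$ than $x$ does. Averaging the triangle inequality over $A$ gives $d(x,c_A)\le r/3$. Together with $r<R(x)\le p$, this gives (I1). Together with $\delta(x)>100r$, it gives (1).

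If $A'$ violates (I2) with $A$, then (1) gives $99r<2r_{A'}+2r$, so $r_{A'}>48r$. Two such cores $A',A''$ would satisfy $d(c_{A'},c_{A''})<r_{A'}+r_{A''}+4r$, contradicting (I2). Thus $\ell$, which was nonnegative, stays the same or drops by one. So (I3) holds. ∎

In a stable state we have $|\mathcal K|\le k$ and
$$\ell\lambda\le L\le(\ell+1)\lambda.\tag{2}$$
Moreover, $w(x)\le(1+\gamma)\lambda/R(x)$ and Rule 2 does not apply. Hence
$$|B(x,R(x)/12)|<(1+\gamma)\lambda/R(x)\qquad\text{for all }x\in F.\tag{3}$$

### 3.2 Few cores are created

**Lemma 6.** Suppose that $\zeta$ and all values of $L$ lie in $[2^{-O(\Lambda)},2^{O(\Lambda)}]$. Then so do all values of $\lambda$, and $O(k\Lambda/\gamma)$ cores are created in total. In particular, stabilization terminates.

*Proof.* Consider any finite prefix of the execution. Suppose it creates $N$ cores, of which $E$ expire.

A raise of $\lambda$ with $\ell\ge0$ ends with $\lambda\le L$. A raise with $\ell=-1$ ends with $\lambda=r_Aw_A\le pn$, where $A$ is any core. This bounds $\lambda$.

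*Expirations.* A core expires only when $\lambda/p=w_A$, which is a power of $1+\gamma$. Each value of the pair $(\lambda,p)$ is held during a single time interval. Cores created in that interval have weight larger than $\lambda/p$, so at most $k+1$ cores expire in it.

There are $O(\Lambda)$ values of $p$. If $\lambda$ grows by a factor $G$ while $p$ is fixed, then $\lambda/p$ meets at most $1+\log_{1+\gamma}G$ powers of $1+\gamma$. The factors $G$ multiply to $2^{O(\Lambda)}$. Hence $E=O(k\Lambda/\gamma)$.

*All cores.* Apply Lemma 4 to the $N$ cores, killing the survivors at the end. Define the distance between distinct cores to be
$$\min\bigl(d(c_A,c_{A'})+\lambda/w_A+\lambda/w_{A'},\ 100p\bigr),$$
and put the root at distance $100p$ from every core. This is a metric, and it never decreases.

By (1), we may take $b_A$ to be $100$ times the radius of $A$ at birth. Let $G_A$ be the factor by which $\lambda$ grows during the life of $A$. There are three kinds of death.

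- Suppose $A$ is deleted because of (I2), under either rule. The other core has no larger radius, so it is within distance $5r_A$. We may take $f_A/b_A=G_A/20$.
- If $A$ expires, the root is at distance $100r_A$. We may take $f_A/b_A=G_A$.
- For each of the at most $k+1$ survivors, the root gives $f_A/b_A\le pn/\lambda_0=2^{O(\Lambda)}$.

At most $k+1$ cores are alive at once, so $\prod_AG_A\le(\lambda_{\rm final}/\lambda_0)^{k+1}=2^{O(k\Lambda)}$. Lemma 4 now gives
$$1\le(2e)^N\,20^{-(N-E-k-1)}\,2^{O(k\Lambda)}.$$
Since $20>2e$, we conclude that $N=O(E+k\Lambda)$. ∎

### 3.3 The centers of the cores are a good solution

Fix a stable state and a nonempty $O\subseteq F$ with $|O|\le k$. Put $q(j)=d_p(j,O)$ and $Q=\mathrm{cost}_p(O)$. For a set $U$, let $q(U)$ be the sum of $q(j)$ over the clients in $U$.

The *territory* of a core is $T_A=\{y:d(y,c_A)<r_A\}$. Territories are disjoint by (I2), and $A\subseteq T_A$.

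Call $A$ *vacant* if $T_A\cap O=\emptyset$. Every client of a vacant core has $q(j)\ge r_A/2$, so
$$q(A)\ge\lambda/2\quad\text{for vacant }A.\tag{4}$$
This uses only the invariants, and not stability.

For $0<\eta\le1/16$, call $A$ *$\eta$-regular* if $q(T_A)<\eta\lambda$ and $T_A$ contains exactly one point of $O$. Denote that point by $o_A$.

**Lemma 7.** At least $k-2\ell-2Q/(\eta\lambda)$ cores are $\eta$-regular. Each of them satisfies $q(j)=d(j,o_A)$ for all $j\in A$, and
$$d(c_A,o_A)\le3q(A)/w_A<3\eta\,r_A.$$

*Proof.* Let $u$ be the number of cores with $q(T_A)\ge\eta\lambda$, so that $u\le Q/(\eta\lambda)$. By (4), the other $k-\ell-u$ territories all meet $O$. Since $|O|\le k$, at most $\ell+u$ of them contain two or more points of $O$. This proves the count.

A regular core contains a client with $q(j)<\eta r_A$. That client's nearest center lies in $T_A$, so it is $o_A$. Every client of $A$ is therefore within $r_A/3+r_A/16<r_A/2$ of $o_A$, while all other centers are at least $r_A/2$ away. Hence $q(j)=d(j,o_A)$ on $A$, and (P2) finishes the proof. ∎

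**Lemma 8.**

(a) $\mathrm{cost}_p(S_{\mathcal K})\le10^4(Q+L)$.

(b) Let $Z\subseteq C$ and $X=\sum_{j\in C\setminus Z}d(j,O)$. At most $(1+\gamma)|Z|+(16X+2L)/p$ clients have $d(j,S_{\mathcal K})>101p$.

*Proof.* (a) Assign each client $j$ to a nearest $o\in O$. Then
$$d_p(j,S_{\mathcal K})\le q(j)+d_p(o,S_{\mathcal K}),\qquad d_p(o,S_{\mathcal K})\le100R(o).$$
We sum the extra terms $d_p(o,S_{\mathcal K})$ over the clients.

If $d(j,o)>R(o)/12$, then $q(j)\ge R(o)/12$, so the extra term is at most $1200q(j)$. By (3), each $o$ has fewer than $2\lambda/R(o)$ remaining clients. Their extra terms total at most $200\lambda$.

This last bound improves when $o=o_A$ for a $\frac1{16}$-regular core $A$. Then $\delta(o)\ge r_A/2$, so $R(o)\ge r_A/200$ and there are at most $400w_A$ remaining clients. By Lemma 7, their extra terms total at most $1200q(A)$.

Again by Lemma 7, at most $2\ell+32Q/\lambda$ points of $O$ are not of this form. Therefore
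$$\mathrm{cost}_p(S_{\mathcal K})\le Q+1200Q+1200Q+200\lambda(2\ell+32Q/\lambda)\le8801Q+400L.$$

(b) Let $v$ be the number of vacant cores, and let $Z'$ be the set of clients of $Z$ that belong to vacant cores. For a vacant core,
$$\lambda\le|A|\,r_A\le p\,|A\cap Z|+2\sum_{j\in A\setminus Z}d(j,O).$$
Summing gives $v\lambda\le p|Z'|+2X$.

Call $o\in O$ *far* if $\delta(o)\ge100p$. A far center lies in no territory, so there are at most $\ell+v$ far centers. A far center has $R(o)=p$, so (3) gives $|B(o,p/12)|<(1+\gamma)\lambda/p$.

Every client with $d(j,S_{\mathcal K})>101p$ is of one of three kinds:

- it lies in $Z$, and hence in $Z\setminus Z'$;
- it lies outside $Z$ and has $d(j,O)>p/12$;
- it lies within $p/12$ of a far center.

The number of such clients is therefore at most
$$|Z|-|Z'|+\frac{12X}{p}+(1+\gamma)\frac{(\ell+v)\lambda}{p}\le|Z|+\gamma|Z'|+\frac{16X+2L}{p}.\qquad∎$$

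## 4. Proof of Theorem 1

Set $\gamma=\varepsilon/2$, $\ \zeta=\varepsilon\max(z,1)/36$ and $c_0=4\cdot10^7$. Start with $L=L_0:=\varepsilon/(2c_0)$. After each arrival, do the following.

1. Stabilize the core structure.
2. Discard the $\lfloor(1+\varepsilon)z\rfloor$ clients farthest from $S_{\mathcal K}$ (or all clients, if there are fewer). If the rest cost at most $c_0L/\varepsilon$, output $S_{\mathcal K}$. Otherwise double $L$ and return to step 1.

We claim that the test succeeds whenever $L\ge\mathrm{opt}_t$. Apply Lemma 8 to an optimal pair $(O,Z)$. By part (b), at most $(1+\varepsilon/2)z+18\zeta$ clients are farther than $101p$ from $S_{\mathcal K}$. This number equals $(1+\varepsilon)z$ if $z\ge1$, and it is less than $1$ if $z=0$. By part (a), the other clients cost at most
$$101\,\mathrm{cost}_p(S_{\mathcal K})\le101\cdot10^4\,(\mathrm{opt}_t+pz+L)\le c_0L/\varepsilon.$$
This proves the claim.

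So $L$ is doubled only when it is below the current optimum. By (P1), $L\le\max(L_0,4\,\mathrm{opt}_t)$ at time $t$. If $\mathrm{opt}_t\ge1$, the output costs $O(\mathrm{opt}_t/\varepsilon)$. If $\mathrm{opt}_t=0$, it costs at most $1/2$, and hence $0$.

The recourse is at most the number of cores created, which is $O(k\Lambda/\varepsilon)$ by Lemma 6. Each rule application creates a core, deletes a core, or raises $\lambda$, and no two consecutive applications within a stabilization are both raises. So the running time is polynomial. ∎

## 5. Proof of Theorem 2

We may assume that $\varepsilon$ is smaller than a suitable absolute constant, and in particular that $\varepsilon\le10^{-4}$. We prove the ratio $(1+O(\varepsilon))\alpha$, and then rescale $\varepsilon$.

### 5.1 Setup

Run the core structure with $\gamma=1$ and initial budget $1/4$. Take $\zeta=\alpha z/\varepsilon$ if $z\ge1$, and $\zeta=1/4$ if $z=0$.

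At time $t$, call $\mathcal A$ on the current instance with metric $d_p$. While its answer has $\mathrm{cost}_p>L$, double $L$ and call it again. Let $H_t$ be the final answer. Then stabilize the core structure.

Every answer of $\mathcal A$ has $\mathrm{cost}_p\le\alpha(\mathrm{opt}_t+pz)\le\alpha\,\mathrm{opt}_t+\varepsilon L$. So $L$ is doubled only when $L<2\alpha\,\mathrm{opt}_t$. Using (P1), we obtain
$$\mathrm{cost}_p(H_t)\le\min(L,\ \alpha\,\mathrm{opt}_t+\varepsilon L),\qquad L\le\max(1/4,\ 8\alpha\,\mathrm{opt}_t).$$
By Lemma 6, the number of cores created is $N=O(k\Lambda)$.

We will maintain a set $S$ of at most $k$ facilities such that
$$\mathrm{cost}_p(S)\le\mathrm{cost}_p(H_t)+O(\varepsilon L)\le2L.\tag{5}$$
This suffices. Discard the clients with $d(j,S)\ge p$. There are at most $2L/p=2\zeta$ of them, which is $O(z/\varepsilon)$ if $z\ge1$ and less than $1$ if $z=0$. If $\mathrm{opt}_t\ge1$, the other clients cost at most $(1+O(\varepsilon))\alpha\,\mathrm{opt}_t$. If $\mathrm{opt}_t=0$, they cost at most $1/2$, and hence $0$.

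We always have $\lambda\le2L$. Indeed, $\lambda$ is raised above $L$ only when there are $k+1$ cores. One of these is vacant for $H_t$, so (4) gives $\lambda/2\le L$.

A *stage* is a maximal run of steps that end with the same values of $L$ and $\bar\lambda:=2^{\lfloor\log_2\lambda\rfloor}$. There are $O(\Lambda)$ stages. For a stage $s$, let $N_s$ be the number of cores created in it, and put
$$m=L/\bar\lambda,\qquad g=\lfloor\varepsilon m\rfloor.$$
By (2) and $\lambda\le2L$, at the end of each step we have
$$1/2\le m\le2(k+1),\qquad m/2-1\le\ell\le m.\tag{6}$$

### 5.2 Anchors

We give each core a facility that rarely changes and can stand in for the center that a good solution places near that core.

Let $V_A=B(c_A,r_A/1200)$. This set only grows. By (3) applied at $c_A$, it has size less than $200w_A$ at the end of every step.

Each core stores a *snapshot* $M_A\subseteq V_A$ and an *anchor* $a_A\in F$. After each stabilization, update them as follows.

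- If $A$ is new or $|V_A\setminus M_A|>\varepsilon w_A$, set $M_A=V_A$ and let $a_A$ be an optimal 1-median of $M_A$ in $F$.
- If $a_A$ costs more than $1+\varepsilon$ times the optimal 1-median cost of $M_A$, replace it by an optimal 1-median.

A core has $O(1/\varepsilon)$ snapshots. By (P2), new facilities lower the optimal cost of a fixed snapshot by a factor of at most $2$. So each snapshot has $O(1/\varepsilon)$ anchors. In total there are $O(N/\varepsilon^2)$ anchor changes.

**Lemma 9.** Take $O=H_t$, and replace $o_A$ by $a_A$ for every $\varepsilon$-regular core $A$. Each of these anchors lies in its own core's territory, and $\mathrm{cost}_p$ grows by a factor of at most $1+O(\varepsilon)$.

*Proof.* Fix a regular core $A$, and write $o=o_A$ and $a=a_A$. By Lemma 7, $d(c_A,o)\le r_A/2400$. Hence every client in $V_A$ is served by $o$ and has $q(j)=d(j,o)$. Every client outside $V_A$ has $d(j,o)\ge r_A/2400$.

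Since $\sum_{j\in A}d(j,o)=q(A)<\varepsilon\lambda$, we get $|A\setminus V_A|\le2400\varepsilon w_A$. Therefore $|M_A|\ge(1-2401\varepsilon)w_A\ge w_A/2$.

Put $Y=q(V_A)<\varepsilon\lambda$. On $M_A$, the cost of $a$ is at most $1+\varepsilon$ times the cost of $o$. Averaging the triangle inequality over $M_A$ gives
$$d(a,o)\le3Y/|M_A|\le6Y/w_A\le6\varepsilon r_A.$$
In particular, $a\in T_A$.

Reassign the clients of $o$ to $a$. The cost of $V_A$ rises by at most $\varepsilon Y+\varepsilon w_A\cdot6Y/w_A=7\varepsilon Y$. Every other client of $o$ has $d(j,a)\le(1+14400\varepsilon)\,d(j,o)$, and this inequality persists after truncation at $p$. ∎

### 5.3 The algorithm

A *rebuild* computes $S$ from $H_t$ in three steps.

**Step 1.** Make the replacements of Lemma 9. Pad the result with copies to obtain a multiset $H$ of exactly $k$ centers.

**Step 2.** If $g\ge1$, remove $2g$ centers as follows. For each core, mark a center of $H$ nearest to $c_A$. At least $\ell$ centers are unmarked. Since $m\ge1/\varepsilon$, (6) gives $\ell\ge m/4\ge2g$.

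Assign each client to a nearest center of $H$. Define the *load* of a center as the sum of $d_p(j,S_{\mathcal K})$ over its clients. Remove the $2g$ unmarked centers of least load.

Going through its nearest core center, any client $j$ reaches a remaining center within $d_p$-distance $d_p(j,H)+2d_p(j,S_{\mathcal K})$. (This is trivial if there are no cores.) So the cost rises by at most $(4g/\ell)\,\mathrm{cost}_p(S_{\mathcal K})$. By Lemma 8(a) with $O=H_t$, this is $O(\varepsilon L)$.

Let $S$ be the set obtained after Steps 1 and 2. For an absolute constant $c_1$,
$$\mathrm{cost}_p(S)\le\mathrm{cost}_p(H_t)+c_1\varepsilon L\le2L.\tag{7}$$

**Step 3.** Add $c_A$ for every core with $d_p(c_A,S)>3r_A/\varepsilon$. The clients of each such core contribute at least $2\lambda/\varepsilon$ to (7). So at most $\lfloor\varepsilon L/\lambda\rfloor\le g$ centers are added.

After a rebuild, $|S|\le k-g$, inequality (7) holds, and
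$$d_p(c_A,S)\le3r_A/\varepsilon\qquad\text{for all }A\in\mathcal K.\tag{8}$$
Moreover, by Lemma 7 and (6), $S$ contains the anchors of at least $k-O(m/\varepsilon)$ cores, and these anchors are distinct.

At time $t$, after updating the cores and anchors, the algorithm does the following.

- If a new stage has begun, or more than $g$ cores have been created since the last rebuild, it performs a *forced* rebuild.
- Otherwise it adds to $S$ the centers of the cores created in this step. If now $\mathrm{cost}_p(S)>\mathrm{cost}_p(H_t)+2c_1\varepsilon L$, it performs a *corrective* rebuild.

Thus $|S|\le k$ and (5) hold after every step. Inequality (8) also holds after every step, because $p$ is fixed within a stage and radii only grow.

Let $R_j$ be the value of $R(j)$ at the end of the step in which client $j$ arrives. In a step without a forced rebuild, (8) holds as soon as the new centers are added. The arriving client $j$ therefore increases $\mathrm{cost}_p(S)$ by at most
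$$(3/\varepsilon)\min(\delta(j),p)\le300R_j/\varepsilon.\tag{9}$$

### 5.4 Arrivals add little cost

**Lemma 10.** The clients arriving in stage $s$ satisfy $\sum_jR_j=O(\bar\lambda\,(k+N_s))$.

*Proof.* Let $O=H_t$ for the last step $t$ of the stage, and let $o_j\in O$ be nearest to $j$. Since $R_j\le p$, the clients with $d(j,o_j)\ge R_j/1000$ contribute at most $1000\,\mathrm{cost}_p(O)\le1000L=O(k\bar\lambda)$. From now on we consider only the other clients.

Let $\mathcal X$ consist of the points of $O$ and all cores that are present at the end of some step of the stage. Then $|\mathcal X|\le2k+N_s$. Put $c_o=o$ and $\rho_o=0$ for $o\in O$, and put $\rho_A=\bar\lambda/w_A$ for a core $A$. For $u\ne v$ in $\mathcal X$, define
$$\mathrm{dist}(u,v)=d(c_u,c_v)+\rho_u+\rho_v.$$

Working from large $i$ to small, choose nested sets $\mathcal X_{i+1}\subseteq\mathcal X_i$, where $\mathcal X_i$ is a maximal subset of $\mathcal X$ with pairwise distances larger than $2^i$. Give client $j$ the *label* $(i,u)$, where $2^i\le R_j<2^{i+1}$ and $u\in\mathcal X_{i-10}$ is within $2^{i-10}$ of $o_j$.

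*Each label contributes $O(\bar\lambda)$.* All clients with label $(i,u)$ lie within $0.003\cdot2^i$ of $c_u$. Let $j$ be the last of them to arrive, and let $x$ be its nearest facility at that time. In both settings for $F$, we have $d(j,x)\le d(j,o_j)\le0.002\cdot2^i$.

At the end of that step, $R(x)\ge0.99\cdot2^i$, and all clients with this label lie in $B(x,0.008\cdot2^i)\subseteq B(x,R(x)/12)$. By (3), there are fewer than $4\bar\lambda/(0.99\cdot2^i)$ of them. Their values $R_j$ sum to at most $9\bar\lambda$.

*There are $O(|\mathcal X|)$ labels.* At most $|\mathcal X|$ labels have $i=\lfloor\log_2p\rfloor$. Take any other label $(i,u)$ and a client $j$ carrying it. Then $R_j<p$, so some core $A$ satisfies $d(j,c_A)+r_A=100R_j$ at the end of $j$'s step. Since $r_A/2<\rho_A\le r_A$,
$$49\cdot2^i\le\mathrm{dist}(o_j,A)\le201\cdot2^i.$$
Choose $v\in\mathcal X_{i-10}$ within $2^{i-10}$ of $A$. Then $v\ne u$ and $\mathrm{dist}(u,v)\le2^{i+8}$.

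If $u\notin\mathcal X_{i+9}$, charge the label to the pair $(i,u)$. Otherwise charge it to $(i,v)$. In the latter case $v\notin\mathcal X_{i+9}$, and $u$ is the only element of $\mathcal X_{i+9}$ within $2^{i+8}$ of $v$.

So only pairs $(i,y)$ with $y\in\mathcal X_{i-10}\setminus\mathcal X_{i+9}$ are charged, and each is charged at most twice. Since the sets are nested, each $y$ occurs in at most $19$ such pairs. Hence there are at most $39|\mathcal X|$ labels. ∎

### 5.5 The recourse

Fix a stage $s$. It has at most $1+N_s/(\varepsilon m)$ forced rebuilds, and each leaves $\mathrm{cost}_p(S)\le2L$. A corrective rebuild lowers $\mathrm{cost}_p(S)$ by at least $c_1\varepsilon L$. By (9) and Lemma 10, the increases between forced rebuilds total $O(\bar\lambda(k+N_s)/\varepsilon)$. Since $m=O(k)$, the number of rebuilds in the stage is
$$O\!\left(\frac1\varepsilon\Bigl(1+\frac{N_s}{\varepsilon m}\Bigr)+\frac{k+N_s}{\varepsilon^2m}\right)=O\!\left(\frac{k+N_s}{\varepsilon^2m}\right).$$

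The first rebuild of the stage has recourse at most $k$. Now consider two consecutive rebuilds in the stage, with $b$ core creations and $b'$ anchor changes between them. Each rebuild retains the distinct anchors of $k-O(m/\varepsilon)$ cores. All these cores belong to a set of at most $k+b$ cores. So the two solutions share at least $k-O(m/\varepsilon)-b-b'$ centers. No center is removed between rebuilds, so the second rebuild has recourse $O(m/\varepsilon)+b+b'$.

Outside rebuilds, we add at most one center per core created. The total recourse is therefore
$$\sum_sO\!\left(\frac{k+N_s}{\varepsilon^3}\right)+O\!\left(\frac N{\varepsilon^2}\right)=O\!\left(\frac{k\Lambda}{\varepsilon^3}\right).\qquad∎$$

## 6. Lower bounds

In this section, a location is *covered* if the algorithm has a center there. In the fixed-$F$ setting, every location is a facility.

### 6.1 The bound of [LV17], with outliers

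Fix constants $\alpha,\beta\ge1$. Put $u=\lfloor\beta z\rfloor+1$ and $M=\lceil16\alpha\rceil$. Take two groups of $k$ locations, with all pairwise distances equal to $1$. In round $i=1,2,\dots$, add $uM^i$ clients to each location of group $i\bmod2$.

After round $i$, the optimum is at most $2kuM^{i-1}$. An uncovered location of the current group costs at least $uM^i/2$, even after discarding $\beta z$ clients. So a $(\beta,\alpha)$-approximation must cover at least $3k/4$ locations of the current group. Each round thus forces $k/2$ changes. The recourse is $\Omega\bigl(k\log\frac{n}{k(z+1)}\bigr)$, provided that $n/(k(z+1))$ exceeds a large enough constant.

### 6.2 Proof of Theorem 3

**The instance.** Put
$$h=\lfloor\log_2k\rfloor-1,\qquad s=2^h-1<k/2,\qquad\theta=2kh,\qquad M=\lfloor8\alpha\rfloor+1,\qquad D=\theta M^{T+1}.$$
The space consists of *sites* at mutual distance $D$. There are two kinds.

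- There are $2k$ *pool* sites. Each is a single location that initially holds $\theta$ clients.
- There are $T$ *clusters* $G_1,\dots,G_T$. Cluster $G_a$ consists of $n_a=\theta+(k+2a-1)h\le2\theta$ clients at mutual distance $M^a$.

These clients arrive first. Let $I=|C|-z$ be the number of clients that must be served. Choose $z$ so that $I=k\theta-s$ after these initial arrivals.

The adversary then runs phases $i=0,\dots,T-1$. Write $\kappa=k-i$ and $W=\sum_{a\le i}n_a$. At the start of phase $i$, every pool site holds $\theta+ih$ clients, and
$$I=W+\kappa(\theta+ih)-s.\tag{10}$$
A phase consists of $h$ rounds.

**One round.** At the start of a round there are an integer $y\ge\theta$, an odd integer $\sigma$ with $1\le\sigma\le s$, and a set $U$ of $\kappa+\sigma+1$ pool sites, such that:

- every site of $U$ holds exactly $y$ clients, and no pool site holds more;
- $I=W+\kappa y-\sigma$.

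The first round has $y=\theta+ih$ and $\sigma=s$, with $U$ arbitrary. Each round increases $y$ by one. So $y+1\le\theta+kh/4$ throughout, and hence $n_a-y\ge s+1$ for all $a$.

Put $\sigma'=(\sigma-1)/2$. The adversary repeats the following move $\kappa+\sigma'+1$ times. It chooses an uncovered site of $U$ that holds $y$ clients, and *raises* it by adding one client. We show that this is always possible.

Suppose $u\le\kappa+\sigma'+1\le\kappa+\sigma$ sites have been raised, so that $I=W+\kappa y-\sigma+u$. Consider the solution with one center in each of $G_1,\dots,G_i$ and one on each of the $\kappa$ heaviest sites of $U$. These sites contain $W+\kappa y+\min(u,\kappa)\ge I$ clients. So the optimum is at most $4\theta M^i$, and the algorithm's cost is less than $\theta M^{i+1}/2<D$.

It follows that the algorithm serves clients only from within their own sites. It also serves fewer than $\theta/2$ clients at positive distance in $G_{i+1},\dots,G_T$. Thus a center outside $G_1,\dots,G_i$ serves at most $y$ clients, or $y+1$ if it is on a raised site.

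Suppose the algorithm covers $v\le u$ raised sites and has no center in exactly $c$ of the clusters $G_1,\dots,G_i$. Counting served clients gives
$$W+\kappa y-\sigma+u\le W+\kappa y+v-c(s+1).$$
Hence $c=0$ and $u-v\le\sigma$. So at most $\kappa$ centers are in the pool, and at least $\sigma+1$ sites of $U$ are uncovered. At most $\sigma$ of these have been raised, so the next move is possible.

The same count applies at the end of the round. At that moment at least $(\kappa+\sigma'+1)-\sigma=\kappa-\sigma'\ge k/2$ raised sites are covered. Each of them was uncovered just before it was raised, so the round forces recourse at least $k/2$.

Now $I=W+\kappa(y+1)-\sigma'$. If $\sigma'\ge1$, the raised sites form the set $U$ of the next round, with parameters $y+1$ and $\sigma'$. Thus $\sigma$ runs through $2^h-1,\,2^{h-1}-1,\dots,1$, which gives $h$ rounds.

**End of the phase.** Add clients until every pool site holds $\theta+(i+1)h$. The phase has now added exactly $2kh$ clients. Since
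$$n_{i+1}+(k-i-1)\bigl(\theta+(i+1)h\bigr)-(k-i)(\theta+ih)=2kh,$$
equation (10) holds for phase $i+1$.

The total recourse is at least $Thk/2$. We have $n=O(k^2\log k)$, so $h=\Theta(\log n)$. Also $\log D=\Theta(T)$. The recourse is therefore $\Omega(k\log n\log D)$. ∎

## 7. Open questions

We do not claim that the dependence on $\varepsilon$ in Theorems 1 and 2 is optimal. We also leave open whether a constant approximation that discards only $z$ clients can achieve recourse $k\cdot\mathrm{polylog}(nD)$. By Theorem 3, a deterministic algorithm of this kind needs at least two logarithmic factors.

## References

- [AGK+04] V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, V. Pandit. Local search heuristics for k-median and facility location problems. *SIAM J. Comput.*, 2004.
- [BCF25] S. Bhattacharya, M. Costa, E. Farokhnejad. Fully dynamic k-median with near-optimal update time and recourse. STOC 2025. arXiv:2411.03121.
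- [CCFM97] M. Charikar, C. Chekuri, T. Feder, R. Motwani. Incremental clustering and dynamic information retrieval. STOC 1997.
- [CGL+25] V. Cohen-Addad, F. Grandoni, E. Lee, C. Schwiegelshohn, O. Svensson. A (2+ε)-approximation algorithm for metric k-median. STOC 2025.
- [CJWZ25] T-H. H. Chan, S. H.-C. Jiang, T. Wu, M. Zhao. Online clustering with nearly optimal consistency. ICLR 2025.
- [CKMN01] M. Charikar, S. Khuller, D. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.
- [Fan26] C. Fan. Dynamic k-median with worst-case update time and recourse. arXiv:2611.17296.
- [FLNS21] H. Fichtenberger, S. Lattanzi, A. Norouzi-Fard, O. Svensson. Consistent k-clustering for general metrics. SODA 2021. arXiv:2011.06888.
- [GKLX21] X. Guo, J. Kulkarni, S. Li, J. Xian. Consistent k-median: simpler, better and robust. AISTATS 2021. arXiv:2008.06101.
- [LV17] S. Lattanzi, S. Vassilvitskii. Consistent k-clustering. ICML 2017.
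- [MP03] R. Mettu, C. G. Plaxton. The online median problem. *SIAM J. Comput.*, 2003.
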